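\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lp}{L^1_+}
\newcommand{\lm}{L^1_-}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
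\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sXi}{\mathsf{\Xi}}
\newcommand{\TT}{\mathsf{T}_{\mathsf{H}}}
\newcommand{\UH}{U_{\mathsf{H}}}
\newcommand{\Y}{\mathbf{Y}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Invariant densities for collisionless equations]{A short proof of the invariant density theorem for collisionless kinetic equations with partly diffuse boundary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider free transport in a bounded $\mathcal{C}^1$ domain of $\R^d$ $(d\geq2)$, with an orthogonally invariant velocity measure and a stochastic partly diffuse boundary operator. We give a short proof of the theorem of Lods, Mokhtar-Kharroubi and Rudnicki on the existence and uniqueness of an invariant density, and of the weak compactness theorem on which they based it. Beyond the usual trace theory, we use two geometric facts: short chords are nearly tangent, and a radial projection is Lipschitz away from its centre. The exit time is never differentiated, and the invariant density is obtained without spectral theory. Their restriction on the oscillation of the accommodation coefficient disappears, as they conjectured. We also obtain strong convergence to equilibrium for every such velocity measure, with no local positivity assumption on the kernel.
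\end{abstract}

\maketitle

\section{Introduction}

The $L^1$ theory of free transport in a bounded vessel goes back to \cite{bardos,voigt,ces}, and conservative boundary conditions are treated in general in \cite{AL05}. In the absence of collisions, only the wall can drive the gas to equilibrium. This equilibrium is explicit for a Maxwellian wall at constant temperature \cite{AN}, but for a general wall even its existence is in question. The problem was solved in a slab in \cite{MKR}, and in dimension $d\geq 2$ by Lods, Mokhtar-Kharroubi and Rudnicki \cite{LMR}. Our purpose is to give an elementary proof of the latter result.

The equation is
\begin{subequations}\label{eq:1}
\begin{gather}
\partial_t f(x,v,t)+v\cdot\nabla_x f(x,v,t)=0,\qquad (x,v)\in\Omega\times V,\quad t\geq0,\\
f_{|\Gamma_-}=\sH(f_{|\Gamma_+}),\qquad \sH=(1-\beta(x))\,\sR+\beta(x)\,\sK .
\end{gather}
\end{subequations}
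Here $\Gamma_-$ and $\Gamma_+$ are the incoming and outgoing parts of $\pO\times V$, $\sR$ is a reflection, $\sK$ is a diffuse operator, and $0\leq\beta\leq1$. We write $\beta_0$ and $\beta_\infty$ for the essential infimum and supremum of $\beta$, and $\sM_0$ for the free flight from $\Gamma_-$ to $\Gamma_+$.

The main existence theorem of \cite{LMR} (Theorem 6.7 there) states that \eqref{eq:1} is governed by an irreducible, ergodic, stochastic semigroup with a unique invariant density. It assumes that $\sK$ is regular (Definition \ref{defi:K}), that $|v|^{-1}\sK\varphi$ is always integrable, that $\sM_0\sH$ is irreducible, and that
\begin{equation}\label{eq:osc}
\beta_0>1+\beta_\infty-\sqrt{1+\beta_\infty^2}.
\end{equation}
It rests on the main technical theorem of that paper (Theorem 5.1 there),
\begin{equation}\label{eq:wc}
\sK\sM_0\sK\ \text{ is weakly compact},
\end{equation}
whose proof requires a study of the smoothness and transversality of the ballistic flow. From \eqref{eq:osc} and \eqref{eq:wc} the authors deduce $r_{\mathrm{ess}}(\sM_0\sH)<1$, and they conclude by the spectral theory of positive operators.

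The closest later work is \cite{LM-ev}, where \eqref{eq:wc} is given a much shorter proof for isotropic kernels and boundaries of class $\mathcal{C}^{1,\alpha}$. That proof uses a change of variables from directions to boundary points, with an explicit Jacobian, established in \cite{LM-tau}. Doeblin and Harris arguments are available for stochastic billiards with positive reflection laws \cite{evans,CPSV}, and for Maxwell and Cercignani--Lampis walls in $\mathcal{C}^2$ domains \cite{bernou1,bernou2}. They rely on lower bounds for the kernel, which are not assumed here.

We prove both theorems of \cite{LMR} in their full generality (Theorems \ref{theo:wc} and \ref{theo:main}). The idea is to \emph{discard the short chords before composing the operators}. Chords of length less than $\delta$ are nearly tangent, so they carry little flux. On the other chords, the direction is a $\delta^{-1}$-Lipschitz function of the endpoint, so the flux arrives with a bounded density on $\pO$. This gives an operator $\sK_\eps\leq\sK$, close to $\sK$ in norm, such that
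\[
\sK_\eps\sM_0\sK_\eps\,\varphi\leq C\,\|\varphi\|\,\ind_{\{|v|\leq N\}}\qquad(\varphi\geq0).
\]
Property \eqref{eq:wc} follows at once. Moreover, each orbit of $\sM_0\sH$ is then dominated by an integrable function, and the pointwise upper limit of a nonnegative orbit is an invariant flux. We need no Jacobian, no regularity of the exit time and no spectral theory.

The proof uses only $\beta_0>0$ in place of \eqref{eq:osc}. We also get $r_{\mathrm{ess}}(\sM_0\sH)\leq(1-\beta_0^2)^{1/2}$ (Theorem \ref{theo:ress}), which settles the first conjecture of \cite[Remark 5.8]{LMR}. Finally, the same geometric estimate leads to strong convergence to equilibrium (Theorem \ref{theo:stab}). This was proved in \cite[Theorem 7.5]{LMR} for the Lebesgue measure and locally positive kernels, and in \cite{LM-ingham} for purely diffuse operators under a high-frequency decay assumption. These restrictions are not needed. We do not revisit the sweeping results of \cite[Section 8]{LMR}.

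Several ingredients have earlier sources. The truncation in $|v|$ and in the size of the kernel, the passage to $(\sM_0\sH)^2$, and the use of partial integrality come from \cite{LMR}. The grazing of short chords is well known (see \cite{guo} for smooth domains). Chang and Zhong \cite{CZ} use it in $\mathcal{C}^1$ domains to show that a damped Maxwellian flux operator is a strict contraction, and the first step of the proof of Theorem \ref{theo:main} has the same mechanism. Our bound for long chords is the inequality behind the solid angle formula of \cite{CPSV,LM-tau}; the point is that it can be proved without that formula. Lemma \ref{lem:split} is Doeblin's classical splitting, and the principle that a dominated orbit yields an invariant density is also classical \cite{LaMa,socala}.

Sections \ref{sec:set} and \ref{sec:BC} fix the setting, and Section \ref{sec:gen} contains two standard arguments on stochastic operators. The geometric estimate and \eqref{eq:wc} are proved in Section \ref{sec:wc}, the existence theorem in Section \ref{sec:main}, and strong convergence in Section \ref{sec:stab}. The Appendix states the abstract results that we quote. None of them is used for Theorem \ref{theo:main}, and no result proved in \cite{LMR} is used anywhere.

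\section{Mathematical setting and classical formulae}\label{sec:set}

\subsection{Functional setting}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set of class $\mathcal{C}^1$, with diameter $D$ and outer unit normal $n$. The surface measure $\pi$ is the restriction to $\pO$ of the Hausdorff measure $\mathcal{H}^{d-1}$. Let $\bm m$ be an orthogonally invariant Borel measure on $\R^d$ with support $V$. As is implicit in \cite{LMR}, $\bm m$ is locally finite and $\bm m(\{0\})=0$. In polar coordinates $v=\rho\,\omega$, averaging over rotations gives
\begin{equation}\label{eq:polar}
\bm m(\dd v)=\bm m_0(\dd\rho)\otimes\sigma(\dd\omega),
\end{equation}
where $\sigma$ is the uniform probability on $\Sp$. Put
\begin{gather*}
\Gamma_\pm(x)=\{v\in V;\ \pm v\cdot n(x)>0\},\qquad \Gamma_\pm=\{(x,v);\ x\in\pO,\ v\in\Gamma_\pm(x)\},\\
\bm\mu_x(\dd v)=|v\cdot n(x)|\,\bm m(\dd v),\qquad \dd\mu=\bm\mu_x(\dd v)\,\pi(\dd x).
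\end{gather*}
We write $z=(x,v)$ and $\dd z=\dd x\otimes\bm m(\dd v)$, and we work in
\[
X=L^1(\Omega\times V,\dd z),\qquad L^1_\pm=L^1(\Gamma_\pm,\dd\mu).
\]
All $L^1$ norms and operator norms are denoted by $\|\cdot\|$, and $\varrho_f=\int f\,\dd z$ for $f\in X$.

A \emph{density} is a nonnegative function of norm one. An operator is \emph{stochastic} if it is positive and preserves integrals. A stochastic operator $\sP$ on $\lp$ is \emph{irreducible} if $\sum_{j\geq1}\sP^j\psi>0$ a.e.\ for every density $\psi$. A positive contraction semigroup is irreducible if its resolvent at $\lambda>0$ maps every density to an a.e.\ positive function.

\subsection{Chords and integration formulae}
Let $t_\pm(x,v)=\inf\{s>0;\ x\pm sv\notin\Omega\}$, written $\tau_\pm(x,v)$ when $x\in\pO$. For $x\in\pO$ and $v\cdot n(x)<0$, the chord issued from $(x,v)$ has endpoint and length
\[
\Y(x,v)=x+\tau_+(x,v)v\in\pO,\qquad \ell(x,v)=|v|\,\tau_+(x,v)\in(0,D].
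\]
Both depend on $v$ only through $v/|v|$. We take the following from the classical trace theory \cite{voigt,ces,ABL}.

\begin{propo}\label{prop:class}
\begin{enumerate}[(i)]
\item Up to null sets, $(x,v)\mapsto(\Y(x,v),v)$ is a $\mu$-preserving bijection from $\Gamma_-$ onto $\Gamma_+$, with inverse $(x,v)\mapsto(x-\tau_-(x,v)v,v)$. For $h$ nonnegative or integrable,
\begin{equation}\label{eq:chord}
\int_{\Omega\times V}h\,\dd z=\int_{\Gamma_-}\dd\mu(x,v)\int_0^{\tau_+(x,v)}h(x+sv,v)\,\dd s .
\end{equation}
\item For $f,g\in X$, one has $v\cdot\nabla_xf=g$ if and only if $f$ has a representative such that, for a.e.\ $(x,v)\in\Gamma_-$, the function $s\mapsto f(x+sv,v)$ is absolutely continuous on $(0,\tau_+(x,v))$ with derivative $g(x+sv,v)$. Its limits at the two ends are the traces $f_{|\Gamma_-}$ and $f_{|\Gamma_+}$.
\end{enumerate}
\end{propo}

Let $W$ be the space of $f\in X$ with $v\cdot\nabla_xf\in X$ and $f_{|\Gamma_\pm}\in L^1_\pm$. Given a stochastic operator $\sH:\lp\to\lm$, set
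\[
\TT f=-v\cdot\nabla_xf,\qquad \D(\TT)=\{f\in W;\ f_{|\Gamma_-}=\sH(f_{|\Gamma_+})\}.
\]
This domain is dense, since it contains $\mathcal{C}^1_c(\Omega\times\R^d)$. Integration along chords gives
\begin{equation}\label{eq:green}
\int_{\Omega\times V}\TT f\,\dd z=\int_{\Gamma_-}f\,\dd\mu-\int_{\Gamma_+}f\,\dd\mu=0,\qquad f\in\D(\TT).
\end{equation}

\subsection{About the resolvent}
For $\lambda\geq0$ and functions $u$ on $\Gamma_-$ and $g$ on $\Omega\times V$, define on $\Omega\times V$
\[
\sXi_\lambda u(x,v)=e^{-\lambda t_-}u(x-t_-v,v),\qquad
\sC_\lambda g(x,v)=\int_0^{t_-}e^{-\lambda s}g(x-sv,v)\,\dd s,
\]
where $t_-=t_-(x,v)$. The same expressions with $(x,v)\in\Gamma_+$ define $\sM_\lambda u$ and $\sG_\lambda g$ respectively. By Proposition \ref{prop:class}(i), for $u,\phi\geq0$,
\begin{equation}\label{eq:M}
\int_{\Gamma_+}\phi\,\sM_\lambda u\,\dd\mu=\int_{\Gamma_-}\phi(\Y(x,v),v)\,e^{-\lambda\tau_+(x,v)}u(x,v)\,\dd\mu .
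\end{equation}
By \eqref{eq:chord} and \eqref{eq:M}, the four operators are bounded when $\lambda>0$, and $\sM_0$ and $\sG_0$ are stochastic. We write throughout
\[
\sP=\sM_0\sH .
\]

Let $\lambda>0$ and $g\in X$. Solving the differential equation on each chord, we see that $f\in\D(\TT)$ and $(\lambda-\TT)f=g$ if and only if
\begin{equation}\label{eq:bvp}
f=\sC_\lambda g+\sXi_\lambda\sH\psi\quad\text{for some }\psi\in\lp\text{ with }\psi=\sG_\lambda g+\sM_\lambda\sH\psi .
\end{equation}
This leads to the series
\begin{equation}\label{eq:res}
\Rs(\lambda)g=\sC_\lambda g+\sum_{j\geq0}\sXi_\lambda\sH(\sM_\lambda\sH)^j\sG_\lambda g .
\end{equation}
For every stochastic $\sH$, it converges in $X$ to $(\lambda-A)^{-1}g$, where $A$ is an extension of $\TT$ generating a positive contraction $C_0$-semigroup $(\UH(t))_{t\geq0}$ \cite[Theorem 2.8]{AL05}. We need this fact only to allow non-regular kernels in Theorem \ref{theo:stab}. In the setting of Theorem \ref{theo:main} it is proved directly, with $A=\TT$.

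\section{Stochastic partly diffuse boundary operators}\label{sec:BC}

The following classes contain those of \cite[Section 3]{LMR}.

\begin{defi}
A \emph{reflection} is an operator $\sR\varphi(x,v)=\varphi(x,\mathcal{V}(x,v))$, where $(x,v)\mapsto(x,\mathcal{V}(x,v))$ is a bi-measurable $\mu$-preserving bijection from $\Gamma_-$ onto $\Gamma_+$ and $|\mathcal{V}(x,v)|=|v|$.
\end{defi}

\begin{defi}\label{defi:K}
A \emph{diffuse} operator is a bounded operator $\sK:\lp\to\lm$ of the form
\[
\sK\varphi(x,v)=\int_{\Gamma_+(x)}k(x,v,v')\,\varphi(x,v')\,\bm\mu_x(\dd v'),
\]
with $k\geq0$ measurable. It is called stochastic when $\int_{\Gamma_-(x)}k(x,v,v')\,\bm\mu_x(\dd v)=1$ for all $(x,v')\in\Gamma_+$. It is \emph{regular} when
\[
\theta_N:=\sup_{(x,v')\in\Gamma_+}\int_{\Gamma_-(x)}\ind_{\{|v|\geq N\text{ or }k(x,v,v')\geq N\}}\,k(x,v,v')\,\bm\mu_x(\dd v)\xrightarrow[N\to\infty]{}0 .
\]
\end{defi}

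\begin{defi}
A \emph{stochastic partly diffuse} operator is an operator $\sH=(1-\beta)\sR+\beta\sK$, where $\sR$ is a reflection, $\sK$ is a stochastic diffuse operator and $\beta:\pO\to[0,1]$ is measurable. It is \emph{regular} if $\sK$ is. We set $\beta_0=\operatorname{ess\,inf}\beta$, so that $\sH\geq\beta_0\sK$.
\end{defi}

\section{Two general results for stochastic boundary operators}\label{sec:gen}

In this section $\sH:\lp\to\lm$ is any stochastic operator.

\begin{lemme}\label{lem:split}
Let $0\leq\sB\leq\sP$ and $b\geq0$ satisfy $\|\sB\varphi\|\geq b\|\varphi\|$ for all $\varphi\geq0$. Then $\sS=\sP^2-\sB^2$ is positive and $\|\sS\|\leq1-b^2$.
\end{lemme}

\begin{proof}
We have $\sS=\sP(\sP-\sB)+(\sP-\sB)\sB\geq0$. The norm is additive on nonnegative functions, so $\|\sS\varphi\|=\|\varphi\|-\|\sB^2\varphi\|\leq(1-b^2)\|\varphi\|$ for $\varphi\geq0$.
\end{proof}

The next statement corresponds to \cite[Theorem 4.7]{LMR}. The argument is standard.

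\begin{propo}\label{prop:erg}
Assume that $\sP$ is irreducible and that $\TT\Psi=0$ for some density $\Psi\in\D(\TT)$. Then $(\UH(t))_{t\geq0}$ is irreducible and stochastic, $\Psi>0$ a.e., and
\begin{equation}\label{eq:erg}
\lim_{t\to\infty}\Big\|\frac1t\int_0^t\UH(s)f\,\dd s-\varrho_f\Psi\Big\|=0,\qquad f\in X .
\end{equation}
Moreover $\mathrm{Ker}(A)=\mathrm{Span}(\Psi)$ and $X=\mathrm{Ker}(A)\oplus\overline{\mathrm{Range}(A)}$.
\end{propo}

\begin{proof}
If $u,w\geq0$ are positive on the same set, so are $\sP u$ and $\sP w$, because $\sP w=\lim_j\sP\min(w,ju)$ vanishes wherever $\sP u$ does. Let $f$ be a density, $\lambda>0$ and $\psi=\sG_\lambda f\neq0$. Since $\sM_\lambda\sH=e^{-\lambda\tau_-}\sP$, the functions $(\sM_\lambda\sH)^j\psi$ and $\sP^j\psi$ are positive on the same set. By irreducibility, the function $u=\sum_{j\geq0}\sH(\sM_\lambda\sH)^j\psi$ satisfies $\sM_\lambda u>0$ a.e. Hence $u>0$ a.e., and $\Rs(\lambda)f\geq\sXi_\lambda u>0$ a.e. Thus the semigroup is irreducible and $\Psi=\Rs(1)\Psi>0$ a.e. The function $1-\UH(t)^*1$ is nonnegative and has integral zero against $\Psi$, so the semigroup is stochastic.

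Put $Q=\Rs(1)$. This operator is stochastic, and $\mathrm{Range}(A)=\mathrm{Range}(Q-I)$. Let a real $g\in L^\infty$ annihilate this range, so that $Q^*g=g$. For $c\in\R$, the function $g_c=(g-c)^+$ satisfies $g_c\leq Q^*g_c$, and integration against $\Psi$ shows that equality holds. If $g_c\neq0$, then $Q^*g_c>0$ a.e.\ by the first paragraph. So each set $\{g>c\}$ is null or has null complement, and $g$ is constant. By the Hahn--Banach theorem,
\[
\overline{\mathrm{Range}(A)}=\{f\in X;\ \varrho_f=0\}.
\]
The Ces\`aro means of $Ah$ equal $t^{-1}(\UH(t)h-h)$, which tends to $0$. By density, so do those of $f-\varrho_f\Psi$. This is \eqref{eq:erg}. It gives $f=\varrho_f\Psi$ when $Af=0$, and the last two assertions follow.
\end{proof}

\section{Weak compactness result}\label{sec:wc}

\subsection{Short and long chords}
All the geometry that we need is in the next lemma.

\begin{lemme}\label{lem:geo}
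There is a function $\eta$ with $\lim_{\delta\to0}\eta(\delta)=0$ such that, for all $x\in\pO$ and $\delta>0$:
\begin{enumerate}[(a)]
\item if $v\in\Gamma_-(x)$ and $\ell(x,v)<\delta$, then $|v\cdot n(x)|\leq\eta(\delta)|v|$;
\item for every Borel set $E\subset\pO$,
\[
\sigma\big\{\omega;\ \omega\cdot n(x)<0,\ \ell(x,\omega)\geq\delta,\ \Y(x,\omega)\in E\big\}\leq\frac{\pi(E)}{|\Sp|\,\delta^{d-1}} .
\]
\end{enumerate}
\end{lemme}

\begin{proof}
Let $p_x(y)=(y-x)/|y-x|$, so that $v/|v|=p_x(\Y(x,v))$.

(a) Take $\eta(\delta)=\sup\{|n(x)\cdot p_x(y)|;\ x,y\in\pO,\ 0<|y-x|<\delta\}$. It tends to $0$ by the mean value theorem, since $\pO$ is covered by finitely many open pieces which are graphs of functions with uniformly continuous gradient.

(b) The identity
\[
|y-y'|^2=\big(|y-x|-|y'-x|\big)^2+|y-x|\,|y'-x|\,|p_x(y)-p_x(y')|^2
\]
shows that $p_x$ is $\delta^{-1}$-Lipschitz on $E_\delta=\{y\in E;\ |y-x|\geq\delta\}$. By the definition of Hausdorff measure, $\mathcal{H}^{d-1}(p_x(E_\delta))\leq\delta^{1-d}\pi(E)$. The directions in question all lie in $p_x(E_\delta)$.
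\end{proof}

\begin{lemme}\label{lem:trunc}
Let $\sK$ be a regular diffuse operator and $\eps>0$. There are constants $N,\delta,C>0$ and an operator $0\leq\sK_\eps\leq\sK$ such that $\|\sK-\sK_\eps\|\leq\eps$ and, for all nonnegative $\varphi\in\lp$,
\begin{gather}
\sK_\eps\varphi=0\quad\text{on }\{\tau_+<\delta/N\},\label{eq:slow}\\
\sK_\eps\sM_0\sK_\eps\varphi\leq C\,\|\varphi\|\,\ind_{\{|v|\leq N\}}.\label{eq:dom}
\end{gather}
\end{lemme}

\begin{proof}
Let $\Lambda=\{(x,v)\in\Gamma_-;\ |v|\leq N,\ \ell(x,v)\geq\delta\}$, and let $\sK_\eps$ have the kernel
\[
k_\eps(x,v,v')=\ind_\Lambda(x,v)\,\min\big(k(x,v,v'),N\big).
\]
Then \eqref{eq:slow} is clear. Put $c_N=N\,\bm m\{|v|\leq N\}$. By Lemma \ref{lem:geo}(a),
\[
\int_{\Gamma_-(x)}(k-k_\eps)\,\bm\mu_x(\dd v)\leq\theta_N+N\bm\mu_x\{|v|\leq N,\ \ell(x,v)<\delta\}\leq\theta_N+Nc_N\,\eta(\delta)
\]
for all $(x,v')\in\Gamma_+$. Choosing first $N$ and then $\delta$, we get $\|\sK-\sK_\eps\|\leq\eps$.

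Let $\sJ\varphi(x)=\int_{\Gamma_+(x)}\varphi(x,v')\,\bm\mu_x(\dd v')$ be the flux at $x$. Then $\int\sJ\varphi\,\dd\pi=\|\varphi\|$ and
\begin{equation}\label{eq:flux}
\sK_\eps\varphi(x,v)\leq N\,\ind_\Lambda(x,v)\,\sJ\varphi(x).
\end{equation}
For a Borel set $E\subset\pO$, we use \eqref{eq:M}, then \eqref{eq:flux}, then \eqref{eq:polar} and Lemma \ref{lem:geo}(b):
\begin{align*}
\int_E\sJ(\sM_0\sK_\eps\varphi)\,\dd\pi&=\int_{\Gamma_-}\ind_E(\Y)\,\sK_\eps\varphi\,\dd\mu\\
&\leq N\int_{\pO}\sJ\varphi(x)\,\bm\mu_x\{v;\ (x,v)\in\Lambda,\ \Y(x,v)\in E\}\,\pi(\dd x)\\
&\leq C_1\,\|\varphi\|\,\pi(E),\qquad\qquad C_1=\frac{Nc_N}{|\Sp|\,\delta^{d-1}}.
\end{align*}
Hence $\sJ(\sM_0\sK_\eps\varphi)\leq C_1\|\varphi\|$ a.e. A second use of \eqref{eq:flux} gives \eqref{eq:dom} with $C=NC_1$.
\end{proof}

We now recover \cite[Theorem 5.1]{LMR}.

\begin{theo}\label{theo:wc}
If $\sK$ is a regular diffuse operator, then $\sK\sM_0\sK:\lp\to\lm$ is weakly compact.
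\end{theo}

\begin{proof}
The function $\ind_{\{|v|\leq N\}}$ is $\mu$-integrable, so $\sK_\eps\sM_0\sK_\eps$ is weakly compact by \eqref{eq:dom} and Theorem \ref{theo:DP}(i). Its distance to $\sK\sM_0\sK$ is at most $2\eps\|\sK\|$, and Theorem \ref{theo:DP}(ii) applies.
\end{proof}

\subsection{About the essential spectral radius}
The following result removes \eqref{eq:osc} from \cite[Theorem 5.6]{LMR}. It is not used later.

\begin{theo}\label{theo:ress}
Every regular stochastic partly diffuse operator $\sH$ satisfies
\[
r_{\mathrm{ess}}(\sM_0\sH)\leq\sqrt{1-\beta_0^2}.
\]
\end{theo}

\begin{proof}
Apply Lemma \ref{lem:split} to $\sB=\beta_0\sM_0\sK$. Then $\sP^2=\sS+\sB^2$, where $\|\sS\|\leq q:=1-\beta_0^2$, and $\sB^2$ is a weakly compact contraction by Theorem \ref{theo:wc}. In the expansion of $(\sS+\sB^2)^j$, every term with at least two factors $\sB^2$ is compact, by Theorem \ref{theo:DP}(iii). So $\sP^{2j}$ lies within $q^j+jq^{j-1}$ of a compact operator. Taking $2j$-th roots and letting $j\to\infty$ gives the bound.
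\end{proof}

\section{Invariant density for regular partly diffuse boundary operators}\label{sec:main}

\begin{hyp}\label{hyp}
The operator $\sH=(1-\beta)\sR+\beta\sK$ is regular stochastic partly diffuse, and
\begin{enumerate}
\item[\textbf{H1)}] $\beta_0>0$;
\item[\textbf{H2)}] $|v|^{-1}\sK\varphi\in\lm$ for every $\varphi\in\lp$;
\item[\textbf{H3)}] $\sP=\sM_0\sH$ is irreducible.
\end{enumerate}
\end{hyp}

\begin{nb}
Conditions H2) and H3) are among the hypotheses of \cite[Theorem 6.7]{LMR} (Assumptions 6.1 and 4.4 there), and \eqref{eq:osc} implies H1). So Theorem \ref{theo:main} below contains that theorem.
\end{nb}

In this section $N,\delta,C$ are given by Lemma \ref{lem:trunc} with $\eps=1/2$. Thus
\begin{equation}\label{eq:half}
\sH\geq\beta_0\sK_{1/2},\qquad \|\sK_{1/2}\varphi\|\geq\tfrac12\|\varphi\|\quad(\varphi\geq0).
\end{equation}

\begin{lemme}\label{lem:fix}
If $\sH$ is regular and $\beta_0>0$, there is a density $\varphi\in\lp$ with $\sP\varphi=\varphi$.
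\end{lemme}

\begin{proof}
Let $\sB=\beta_0\sM_0\sK_{1/2}$. By \eqref{eq:half} and Lemma \ref{lem:split}, $\sS=\sP^2-\sB^2$ is positive and $\|\sS\|<1$. Put $h=C\,\ind_{\{|v|\leq N\}}\in\lp$. By \eqref{eq:dom},
\[
\sP^2\psi\leq\sS\psi+h\qquad\text{for every density }\psi .
\]
Fix a density $\psi$ and let $g=\sum_{j\geq0}\sS^j(h+\psi+\sP\psi)\in\lp$. Then $g$ dominates $\psi$, $\sP\psi$ and $\sS g+h$. If $\sP^j\psi\leq g$, then $\sP^{j+2}\psi\leq\sS g+h\leq g$. Hence $\sP^j\psi\leq g$ for all $j$.

The functions $u_j=\sup_{i\geq j}\sP^i\psi\leq g$ therefore decrease in $\lp$ to a function $\varphi$, and $\|\varphi\|\geq1$ because $\|u_j\|\geq1$. By positivity $\sP u_j\geq u_{j+1}$, so $\sP\varphi\geq\varphi$. The two sides have the same integral, so they are equal. It remains to normalize $\varphi$.
\end{proof}

\begin{theo}\label{theo:main}
Under Assumption \ref{hyp}, the operator $(\TT,\D(\TT))$ generates an irreducible stochastic $C_0$-semigroup $(\UH(t))_{t\geq0}$ on $X$. This semigroup has a unique invariant density $\Psi_{\sH}$, which belongs to $\D(\TT)$ and is positive a.e. The convergence \eqref{eq:erg} holds with $\Psi=\Psi_{\sH}$, and
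\[
\mathrm{Ker}(\TT)=\mathrm{Span}(\Psi_{\sH}),\qquad X=\mathrm{Ker}(\TT)\oplus\overline{\mathrm{Range}(\TT)} .
\]
\end{theo}

\begin{proof}
$\bullet$ \emph{First step: $\TT$ is a generator.} Let $\lambda>0$ and let $\psi\in\lp$ be a density. By \eqref{eq:M}, \eqref{eq:half} and \eqref{eq:slow},
\[
1-\|\sM_\lambda\sH\psi\|=\int_{\Gamma_-}\big(1-e^{-\lambda\tau_+}\big)\,\sH\psi\,\dd\mu\geq\frac{\beta_0}{2}\big(1-e^{-\lambda\delta/N}\big).
\]
So $\|\sM_\lambda\sH\|<1$. By \eqref{eq:bvp}, $\lambda-\TT$ is bijective, and its inverse is the positive operator $\Rs(\lambda)$ of \eqref{eq:res}. By \eqref{eq:green}, $\lambda\Rs(\lambda)$ is stochastic. The Hille--Yosida theorem shows that $A=\TT$ generates a positive contraction semigroup.

$\bullet$ \emph{Second step: the invariant density.} Take $\varphi$ from Lemma \ref{lem:fix}, and let $w_j(v)=\min(j,|v|^{-1})$. Both $\sM_0$ and $\sR$ preserve $\mu$ and the speed $|v|$. Therefore
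\[
I_j:=\int_{\Gamma_+}w_j\,\varphi\,\dd\mu=\int_{\Gamma_-}w_j\,\sH\varphi\,\dd\mu\leq(1-\beta_0)I_j+\big\||v|^{-1}\sK\varphi\big\| .
\]
Since $I_j$ is finite, $I_j\leq\beta_0^{-1}\||v|^{-1}\sK\varphi\|$. By H2) and monotone convergence, $|v|^{-1}\sH\varphi\in\lm$. Set $\Psi=\sXi_0\sH\varphi\geq0$. By \eqref{eq:chord},
\[
0<\|\Psi\|=\int_{\Gamma_-}\tau_+\,\sH\varphi\,\dd\mu\leq D\,\big\||v|^{-1}\sH\varphi\big\|<\infty .
\]
The function $\Psi$ is constant along chords. Its traces are $\sH\varphi$ on $\Gamma_-$ and $\sM_0\sH\varphi=\varphi$ on $\Gamma_+$. Hence $\Psi\in\D(\TT)$ and $\TT\Psi=0$. Proposition \ref{prop:erg}, applied to $\Psi_{\sH}=\Psi/\|\Psi\|$ with $A=\TT$, gives all the remaining assertions.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}

We now replace the Ces\`aro convergence \eqref{eq:erg} by strong convergence. As in \cite{LMR}, we check the hypothesis of Theorem \ref{theo:PR} by following one particle. Only null sets matter for this, so Lemma \ref{lem:geo}(b) again replaces the computation of a Jacobian. In this section $\sH$ is any stochastic partly diffuse operator, regular or not.

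\subsection{The random flight}
A particle starts from $z=(x_0,v_0)\in\Omega\times(V\setminus\{0\})$ at time $t_0=0$. Given $(x_{j-1},v_{j-1},t_{j-1})$, set
\[
t_j=t_{j-1}+t_+(x_{j-1},v_{j-1}),\qquad x_j=x_{j-1}+(t_j-t_{j-1})v_{j-1}.
\]
The particle is removed if $(x_j,v_{j-1})\notin\Gamma_+$. Otherwise, with probability $\beta(x_j)$ the collision is \emph{diffuse} and $v_j$ is drawn from $k(x_j,v,v_{j-1})\bm\mu_{x_j}(\dd v)$. With the remaining probability, $v_j$ is defined by $\mathcal{V}(x_j,v_j)=v_{j-1}$. Let
\[
Z_t=(x_j+(t-t_j)v_j,\,v_j)\qquad\text{for }t_j<t<t_{j+1},
\]
and leave $Z_t$ undefined at other times. We write $\Prob_z$ for the law of the flight, and $\Prob_f=\int\Prob_z\,f(z)\,\dd z$ for a density $f$.

Under $\Prob_f$, the law of $(x_1,v_0)$ weighted by $e^{-\lambda t_1}$ has density $\sG_\lambda f$, by Proposition \ref{prop:class}(i). A collision acts on such densities by $\sH$, and a flight acts by $\sM_\lambda$, by \eqref{eq:M}. So, for $j\geq1$, the law of $(x_j,v_j)$ weighted by $e^{-\lambda t_j}$ has density $\sH(\sM_\lambda\sH)^{j-1}\sG_\lambda f$. Integrating over each interval $(t_j,t_{j+1})$, and using \eqref{eq:chord} and \eqref{eq:res}, we get
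\[
\int_0^\infty e^{-\lambda t}\Prob_f(Z_t\in E)\,\dd t=\int_E\Rs(\lambda)f\,\dd z
\]
for all $\lambda>0$ and Borel sets $E\subset\Omega\times V$. By uniqueness of Laplace transforms, for a.e.\ $t>0$,
\begin{equation}\label{eq:law}
\Prob_f(Z_t\in E)=\int_E\UH(t)f\,\dd z .
\end{equation}
The exceptional set of times can be chosen independent of $f$ and $E$, since it suffices to consider a countable dense set of densities and a countable generating algebra.

\subsection{Strong convergence}
Let $\mathcal{E}$ be the event that the first three collisions take place and are diffuse, and put
\[
p_t(z,E)=\Prob_z(\mathcal{E},\ t_3<t<t_4,\ Z_t\in E).
\]

\begin{lemme}\label{lem:ac}
For all $z$ and $t$, the measure $p_t(z,\cdot)$ is absolutely continuous with respect to $\dd x\otimes\bm m(\dd v)$.
\end{lemme}

\begin{proof}
Fix $z$, and hence $x_1$ and $t_1$. All laws below are restricted to $\mathcal{E}$, and $\rho_j=|v_j|$. Letting $\delta\to0$ in Lemma \ref{lem:geo}(b), we see that the directions leading from a given boundary point to a $\pi$-null set form a $\sigma$-null set. By \eqref{eq:polar} and Fubini's theorem, applied at the first two collisions,
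\begin{equation}\label{eq:ac}
\mathrm{Law}(\rho_1,x_2,\rho_2,x_3)\ll\bm m_0\otimes\pi\otimes\bm m_0\otimes\pi .
\end{equation}
We have $t_3=F(x_2)$, where
\[
F(y)=t_1+\frac{|y-x_1|}{\rho_1}+\frac{|x_3-y|}{\rho_2},\qquad \nabla F(x_2)=\frac{v_1}{\rho_1^2}-\frac{v_2}{\rho_2^2}.
\]
For fixed $(\rho_1,\rho_2,x_3)$, the function $F$ is $\mathcal{C}^1$ on $\pO\setminus\{x_1,x_3\}$. If $x_2$ is a critical point of this restriction, then the tangential part of $v_2$ is $(\rho_2/\rho_1)^2$ times that of $v_1$. Given $x_2$, $v_1$ and $\rho_2$, this leaves at most one incoming direction for $v_2$. Since $\sigma$ has no atoms, $x_2$ is almost surely not critical.

Near a non-critical point, $F$ is one of the coordinates of a $\mathcal{C}^1$ chart of $\pO$. Hence the non-critical points that $F$ sends into a given null subset of $\R$ form a $\pi$-null set. Now let $\mathcal{N}\subset\pO\times\R$ be null for $\pi\otimes\dd s$. For $\pi$-a.e.\ $x_3$ its section at $x_3$ is null. For such $x_3$ and all $\rho_1,\rho_2$, the non-critical $x_2$ with $(x_3,F(x_2))\in\mathcal{N}$ thus form a $\pi$-null set. By \eqref{eq:ac}, we conclude that $\mathrm{Law}(x_3,t_3)\ll\pi\otimes\dd s$.

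Finally, given the past, $v_3$ has a density with respect to $\bm\mu_{x_3}$. So $\mathrm{Law}(x_3,v_3,t-t_3)\ll\mu\otimes\dd s$, and the lemma follows from \eqref{eq:chord}.
\end{proof}

\begin{theo}\label{theo:stab}
Let $\sH$ be stochastic partly diffuse, with $\beta>0$ a.e.\ and $\sM_0\sH$ irreducible. Assume that $\TT\Psi=0$ for some density $\Psi\in\D(\TT)$. Then
\[
\lim_{t\to\infty}\|\UH(t)f-\varrho_f\Psi\|=0,\qquad f\in X .
\]
In particular, this holds under Assumption \ref{hyp}, with $\Psi=\Psi_{\sH}$.
\end{theo}

\begin{proof}
By Proposition \ref{prop:erg}, the semigroup is stochastic, $\Psi$ is its only invariant density, and $\Psi>0$ a.e. Since $\beta>0$ a.e.,
\[
\Prob_\Psi(\mathcal{E})=\|\beta\sK(\sM_0\beta\sK)^2\sG_0\Psi\|>0 .
\]
As $t_4>t_3$ on $\mathcal{E}$, the measure $\Psi(z)\,p_t(z,\dd z')\,\dd z$ is nonzero for a set of times of positive measure. Fix such a time $t$ at which \eqref{eq:law} holds. By Lemma \ref{lem:ac} and the theorems of Fubini and Radon--Nikodym, this measure equals $\Psi(z)\,q(z,z')\,\dd z\,\dd z'$ for some nonzero $q\geq0$. For every density $f$ and Borel set $E$, \eqref{eq:law} gives
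\[
\int_E\UH(t)f\,\dd z'\geq\int p_t(z,E)f(z)\,\dd z=\int_E\Big(\int q(z,z')f(z)\,\dd z\Big)\dd z' .
\]
Theorem \ref{theo:PR} gives the convergence for densities, and linearity gives it for all $f\in X$.
\end{proof}

\begin{nb}
Section 7 of \cite{LMR} works with $\beta_0>0$ (see Section 7.1 and Lemma 7.3 there). So Theorem \ref{theo:stab} contains \cite[Theorem 7.5]{LMR}, without the condition that $\sH$ be weakly locally diffuse and without the restriction on $\bm m$.
\end{nb}

\appendix

\section{Reminders on weakly compact operators and partially integral semigroups}

All measure spaces below are $\sigma$-finite. The first result is classical; see \cite[Sections IV.8, VI.4 and VI.8]{DS}.

\begin{theo}\label{theo:DP}
\begin{enumerate}[(i)]
\item For $h\in L^1$, the set $\{f\in L^1;\ |f|\leq h\}$ is weakly compact.
\item Weak compactness of operators is preserved by norm limits and by composition with bounded operators.
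\item The product of two weakly compact operators on $L^1$ is compact.
\end{enumerate}
\end{theo}

The second is due to Pich\'or and Rudnicki \cite{PR}. It is used only in Theorem \ref{theo:stab}.

\begin{theo}\label{theo:PR}
Let $(U(t))_{t\geq0}$ be a stochastic $C_0$-semigroup on $L^1(\nu)$ with a unique invariant density $f_*$, and let $f_*>0$ a.e. Assume that the semigroup is \emph{partially integral}: there are $t>0$ and a measurable $q\geq0$ with $\iint q\,\dd\nu\,\dd\nu>0$ such that
\[
U(t)f(z')\geq\int q(z,z')f(z)\,\nu(\dd z)\quad\text{a.e., for every density }f .
\]
Then $\lim_{t\to\infty}\|U(t)f-f_*\|=0$ for every density $f$.
\end{theo}

\begin{thebibliography}{99}

\bibitem{AN} \textsc{L. Arkeryd, A. Nouri}, Boltzmann asymptotics with diffuse reflection boundary conditions, \textit{Monatsh. Math.} \textbf{123} (1997), 285--298.

\bibitem{ABL} \textsc{L. Arlotti, J. Banasiak, B. Lods}, A new approach to transport equations associated to a regular field: trace results and well-posedness, \textit{Mediterr. J. Math.} \textbf{6} (2009), 367--402.

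\bibitem{AL05} \textsc{L. Arlotti, B. Lods}, Substochastic semigroups for transport equations with conservative boundary conditions, \textit{J. Evol. Equ.} \textbf{5} (2005), 485--508.

\bibitem{bardos} \textsc{C. Bardos}, Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes d'approximation; application \`a l'\'equation de transport, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{3} (1970), 185--233.

\bibitem{bernou1} \textsc{A. Bernou}, A semigroup approach to the convergence rate of a collisionless gas, arXiv:1911.03228.

\bibitem{bernou2} \textsc{A. Bernou}, Convergence towards the steady state of a collisionless gas with Cercignani--Lampis boundary condition, arXiv:2106.06284.

\bibitem{ces} \textsc{M. Cessenat}, Th\'eor\`emes de traces pour les espaces de fonctions de la neutronique, \textit{C. R. Acad. Sci. Paris, S\'er. I} \textbf{300} (1985), 89--92.

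\bibitem{CZ} \textsc{Z. Chang, M. Zhong}, Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions, arXiv:2611.08159.

\bibitem{CPSV} \textsc{F. Comets, S. Popov, G. M. Sch\"utz, M. Vachkovskaia}, Billiards in a general domain with random reflections, \textit{Arch. Ration. Mech. Anal.} \textbf{191} (2009), 497--537.

\bibitem{DS} \textsc{N. Dunford, J. T. Schwartz}, \textit{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{evans} \textsc{S. N. Evans}, Stochastic billiards on general tables, \textit{Ann. Appl. Probab.} \textbf{11} (2001), 419--437.

\bibitem{guo} \textsc{Y. Guo}, Decay and continuity of the Boltzmann equation in bounded domains, \textit{Arch. Ration. Mech. Anal.} \textbf{197} (2010), 713--809.

\bibitem{LaMa} \textsc{A. Lasota, M. C. Mackey}, \textit{Chaos, Fractals, and Noise}, 2nd ed., Springer, New York, 1994.

\bibitem{LM-ingham} \textsc{B. Lods, M. Mokhtar-Kharroubi}, Quantitative tauberian approach to collisionless transport equations with diffuse boundary operators, arXiv:2005.12583.

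\bibitem{LM-tau} \textsc{B. Lods, M. Mokhtar-Kharroubi}, Convergence rate to equilibrium for collisionless transport equations with diffuse boundary operators: a new tauberian approach, arXiv:2104.06674.

\bibitem{LM-ev} \textsc{B. Lods, M. Mokhtar-Kharroubi}, On eventual compactness of collisionless kinetic semigroups with velocities bounded away from zero, \textit{J. Evol. Equ.} \textbf{22} (2022); arXiv:2105.09662.

\bibitem{LMR} \textsc{B. Lods, M. Mokhtar-Kharroubi, R. Rudnicki}, Invariant density and time asymptotics for collisionless kinetic equations with partly diffuse boundary operators, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 877--923; arXiv:1812.05397.

\bibitem{MKR} \textsc{M. Mokhtar-Kharroubi, R. Rudnicki}, On asymptotic stability and sweeping of collisionless kinetic equations, \textit{Acta Appl. Math.} \textbf{147} (2017), 19--38.

\bibitem{PR} \textsc{K. Pich\'or, R. Rudnicki}, Continuous Markov semigroups and stability of transport equations, \textit{J. Math. Anal. Appl.} \textbf{249} (2000), 668--685.

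\bibitem{socala} \textsc{J. Soca\l a}, On the existence of invariant densities for Markov operators, \textit{Ann. Polon. Math.} \textbf{48} (1988), 51--56.

\bibitem{voigt} \textsc{J. Voigt}, \textit{Functional analytic treatment of the initial boundary value problem for collisionless gases}, Habilitationsschrift, M\"unchen, 1981.

\end{thebibliography}
\end{document}
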